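\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ep}{\epsilon}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\eu}{{\rm eu}}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Algebraic equivariant Riemann-Roch]
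{An Algebraic Riemann-Roch Isomorphism for Equivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Riemann-Roch isomorphism between equivariant $K$-theory and
equivariant higher Chow groups needs neither completions nor rational
coefficients. Let a linear algebraic group $G$ act linearly on a possibly
singular quasi-projective scheme $X$ over a field of finite virtual
cohomological dimension. We construct a virtual representation $\ep$ of
non-zero rank, an \'etale homomorphism $S(G) \to R(G)[1/\ep]$ from the Chow
ring of $BG$, and Riemann-Roch isomorphisms
$G^G_i(X)[1/\ep] \cong CH^G_*(X,i) \otimes_{S(G)} R(G)[1/\ep]$ for all
$i \ge 0$. Over an arbitrary field this holds in any bounded range of $i$.
It follows that the isomorphism of Edidin and Graham has an analogue for all
$i$ with one integer inverted. For a torus, we describe equivariant
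$K$-theory by cycles at every prime ideal of the representation ring outside
finitely many characteristics.
\end{abstract}

\maketitle

\section{Introduction}
All schemes in this paper are quasi-projective over a fixed field $k$.
Actions of a linear algebraic group $G$ are assumed to be linear, so that a
$G$-scheme embeds equivariantly in $\P(V)$ for some representation $V$. This
is automatic for smooth schemes ({\sl cf.} \cite{Sum}, \cite{Th1}). We write
$G^G_i(X)$ and $K^G_i(X)$ for the $K$-groups of equivariant coherent sheaves
and vector bundles. We write $CH^G_*(X,i) = \bigoplus_j CH^G_j(X,i)$ for the
equivariant higher Chow groups of \cite{EG1}. The $K$-groups are modules over
the representation ring $R(G)$, and the Chow groups are modules over the Chow
ring $S(G)$ of $BG$. The augmentation ideals of these rings are $I_G$ and
$J_G$. Coefficients are integral unless a subscript $\Q$ is shown.

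For the trivial group, Baum, Fulton and MacPherson \cite{BFM} ($i=0$) and
Bloch \cite{Bloch} proved that $G_i(X)_{\Q} \cong CH_*(X,i)_{\Q}$. The
equivariant forms of this theorem are as follows. A hat denotes completion at
the augmentation ideal.

\begin{thm}[Edidin-Graham \cite{EG2}, Krishna \cite{Kr}]\label{thm:old}
For every $G$-scheme $X$ one has
$\wh{G^G_0(X)_{\Q}} \cong \prod_j CH^G_j(X,0)_{\Q}$. If $X$ is smooth, then
for all $i \ge 0$ the Chern character induces an isomorphism
\[
K^G_i(X) \otimes_{R(G)} \wh{R(G)_{\Q}} \ \cong \
CH^G_*(X,i) \otimes_{S(G)} \wh{S(G)_{\Q}}.
\]
\end{thm}

Krishna's starting question in \cite{Kr} is how little one has to modify the
two sides in order to make them isomorphic. When the stabilizers are finite,
completion can be avoided ({\sl cf.} \cite{EG2}, \cite{Toen}, \cite{VV0}).
For general stabilizers, later work has treated completions at other maximal
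ideals (\cite{EG3}, \cite{Kr3}). It has also compared completions of
equivariant $K$-theory with the $K$-theory of the Borel construction
(\cite{Kr2}, \cite{CJ}, \cite{TV}, \cite{KN}, \cite{EKS}). The passage to
cycles in these works is through the usual Chern character. Already for
$\G_m$ acting on a point, this map sends the standard character to $e^x$. That
series is transcendental and has every prime in its denominators, so the
usual Chern character requires both a completion and the loss of all torsion.

We show that both requirements can be removed by changing the Chern
character. It is enough to invert a single element of $R(G)$ of non-zero
rank.

To state the result, we fix a bound $\nu \le \infty$ for the degree $i$. We
allow $\nu = \infty$ when $k$ has finite virtual cohomological dimension. This
includes all fields finitely generated over an algebraically closed, real
closed, finite, local or global field. For other fields $\nu$ is any
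non-negative integer.

\begin{thm}\label{thm:main}
Let $V$ be a representation of a linear algebraic group $G$. There exist an
element $\ep \in R(G)$ of rank $N \neq 0$ and an \'etale ring homomorphism
$\lambda : S(G) \to R(G)[1/\ep]$ with the following property. For every
$G$-invariant locally closed subscheme $X \subset \P(V)$ and every
$i \le \nu$, there is an isomorphism of $R(G)[1/\ep]$-modules
\begin{equation}\label{eqn:main}
\tau_X : G^G_i(X)[1/\ep] \xrightarrow{\ \cong\ }
CH^G_*(X,i) \otimes_{S(G), \lambda} R(G)[1/\ep].
\end{equation}
These isomorphisms satisfy the following. \\
$(i)$ They commute with push-forward along all proper equivariant maps
between such schemes, and with restriction to invariant open subschemes. \\
$(ii)$ If $X$ is smooth, then $\tau_X = Td_X \cdot ch_X$. Here $Td_X$ is a
unit, and $ch_X$ is an isomorphism that commutes with products and with
pull-back along all equivariant maps between such smooth schemes. \\
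$(iii)$ If $X$ is smooth and is a $G$-torsor over a scheme $Y$, then $ch_X$
is a map $K_i(Y)[1/N] \to CH^*(Y,i)[1/N]$ that is rationally the usual Chern
character of $Y$.
\end{thm}

Any finite collection of $G$-schemes lies in one $\P(V)$, so the theorem
applies to every $G$-scheme. On completing it, we obtain an integral version
of the theorem of Edidin and Graham for higher $K$-theory.

\begin{cor}\label{cor:complete}
With $N$, $X$ and $i$ as in Theorem~\ref{thm:main}, there is an isomorphism,
covariant for proper maps,
\[
\varprojlim_a \ G^G_i(X)[1/N] \big/ I_G^a \, G^G_i(X)[1/N] \ \cong \
\prod_j \left( CH^G_j(X,i)[1/N] \right).
\]
\end{cor}

The usual Riemann-Roch map involves denominators such as $j!$ in codimension
$j$, and $j$ is unbounded here. In the corollary one integer $N$ serves for
all codimensions.

Theorem~\ref{thm:main} describes $G^G_i(X)$ on a Zariski open subset of
${\rm Spec}\, R(G)$. For a torus, it yields a description at all prime ideals
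outside finitely many characteristics. We write $e^{\chi} \in R(T)$ for the
class of a character $\chi$.

\begin{thm}\label{thm:primes}
Let $V$ be a representation of a split torus $T$, and let $\Phi$ be the set
of differences of its weights. There is an integer $N \neq 0$ with the
following property. Let $\fp$ be a prime ideal of $R(T)$ with
$N \notin \fp$. Let $D \subset T$ be the common kernel of those
$\chi \in \Phi$ for which $e^{\chi} - 1 \in \fp$. Then there is a ring
homomorphism $S(T/D) \to R(T)_{\fp}$ and there are isomorphisms
\[
G^T_i(X)_{\fp} \ \cong \ CH^{T/D}_*(X^D,i) \otimes_{S(T/D)} R(T)_{\fp}
\]
for all invariant locally closed $X \subset \P(V)$ and all $i \le \nu$. They
are covariant for proper maps.
\end{thm}

This also applies to an arbitrary group $G \subset GL_r$. Indeed, if $T$ is
the diagonal torus, then $G^T_i(GL_r \times^G X)$ is a direct sum of $r!$
copies of $G^G_i(X)$.

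Some comments on these results are in order. The maps $\tau_X$ depend on the
choice of $\lambda$, and $\lambda$ and $\ep$ depend on $V$.
Proposition~\ref{prop:sharp} shows that the dependence on $V$ cannot be
avoided. It also shows that $N$ cannot be bounded in terms of $G$, $\dim X$
and the component groups of the stabilizers. We do not give a formula for
$\ep$, and we do not know whether $\nu = \infty$ is possible over every field.

The closest precedent for our construction is the exceptional isomorphism of
Berget, Eur, Spink and Tseng \cite{BEST}. They compare $K_0$ and the Chow ring
of the permutohedral variety through a polynomial substitution in the fixed
point descriptions of the equivariant rings. Isomorphisms of this kind are
known for several other special varieties ({\sl cf.} \cite{EFLS},
\cite{LLPP}, \cite{DGM}). Theorem~\ref{thm:main} shows that, once finitely
many primes are inverted, an algebraic substitution exists for every group
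action and works in higher $K$-theory. In topology, Knutson and Rosu
\cite{Rosu} gave a description similar to Theorem~\ref{thm:primes} using
germs of holomorphic functions.

The idea of the proof is as follows. Suppose that a subtorus $H \subset T$
acts trivially on $X$ and that $T/H$ acts freely. The characters of $T/H$ then
act unipotently on the $K$-theory of $X$. So the comparison with cycles
involves only a finite jet of the logarithm, and only in the directions
transversal to $H$. A given action has finitely many stabilizers, and we show
that the resulting jet conditions have a common solution in Laurent
polynomials. We then glue along the stratification by stabilizers, using the
method of Vezzosi and Vistoli \cite{VV} and its version for higher Chow groups
in \cite{Kr}.

The paper is arranged as follows. Section~2 recalls the theories with supports
and bounds the denominators of the ordinary Chern character. Section~3
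constructs the algebraic logarithms. Section~4 contains the descent and gluing
lemmas for torus actions, and Section~5 uses them to construct the Chern
character for tori. In Section~6 we pass to arbitrary groups and define Todd
classes. The last section proves the results stated above, gives an
application to convolution algebras, and discusses sharpness.

\section{Theories With Supports And The Ordinary Chern Character}
A {\sl $G$-pair} $(M,Z)$ consists of a smooth $G$-scheme $M$ and an invariant
closed subset $Z$. A morphism $(M',Z') \to (M,Z)$ is an equivariant map
$f: M' \to M$ with $f^{-1}(Z) \subset Z'$. We consider $K$-theory and motivic
cohomology with supports:
\[
K^G_i(M,Z) \cong G^G_i(Z), \qquad
C^G_i(M,Z) = \bigoplus_j H^{2j-i}_{G,Z}(M, \Z(j)) \cong CH^G_*(Z,i).
\]
A smooth scheme over $M$ carries the inverse image of $Z$ as its support,
unless another support is given. We drop the supports and the degree from the
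notation when they are understood.

Let $A$ be either theory. The Euler class $\eu(E)$ of a vector bundle means
$\sum_a (-1)^a [\wedge^a E^{\vee}]$ in $K$-theory and the top Chern class in
motivic cohomology. We use the following standard facts ({\sl cf.}
\cite{Th1}, \cite{Th3}, \cite{EG1}, \cite{Voe1} and
\cite[Sections~2 and 3]{Kr}).

\smallskip
\noindent
(A1) $A$ is contravariant and has products
$A_i(M,Z) \otimes A_{i'}(M,Z') \to A_{i+i'}(M, Z \cap Z')$. It is homotopy
invariant for equivariant vector bundles and satisfies the projective bundle
formula.

\noindent
(A2) Let $\iota : F \to M$ be a smooth invariant closed subscheme with normal
bundle $\sN$. The localization sequence for $Z \cap F \subset Z$ reads
\[
\cdots \to A_i(F) \xrightarrow{\iota_*} A_i(M) \to A_i(M - F)
\xrightarrow{\partial} A_{i-1}(F) \to \cdots .
\]
It is compatible with transversal pull-back. For the zero section of a vector
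bundle, $\iota_*$ is pull-back to the bundle followed by multiplication by the
Thom class $\iota_*(1)$. By deformation to the normal cone,
$\iota^* \iota_*$ is multiplication by $\eu(\sN)$ in general.

\noindent
(A3) If a subtorus $H$ of a split torus $T$ acts trivially on $M$, then
\[
K^T(M) = K^{T/H}(M) \otimes_{R(T/H)} R(T), \qquad
C^T(M) = C^{T/H}(M) \otimes_{S(T/H)} S(T).
\]
(A4) If $M \to Y$ is a $G$-torsor, then $A^G(M,Z) = A(Y, Z/G)$.
\smallskip

We need the non-equivariant Chern character with denominators that depend
only on the dimension. The proof is the familiar use of Adams operations on
the motivic spectral sequence ({\sl cf.} \cite{GS}, \cite{Kahn}).

\begin{prop}\label{prop:ordinary}
For each $\delta \ge 1$ there is an integer $N_1 \ne 0$, divisible by
$\delta!$, with the following property. For non-equivariant pairs $(Y,Z)$ with
$\dim Y \le \delta$ and for $i \le \nu$, there are isomorphisms
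\[
ch : K_i(Y,Z)[1/N_1] \xrightarrow{\cong} C_i(Y,Z)[1/N_1]
\]
that commute with pull-backs and products. They send a line bundle $L$ to
$\exp(c_1(L))$, and rationally they are the usual Chern character.
\end{prop}
\begin{proof}
We take $N_1$ even and put $B(i,j) = H^{2j-i}_Z(Y, \Z(j))[1/N_1]$. We use
three facts about the slice tower of the $K$-theory spectrum $KGL$.

First, it gives a natural spectral sequence with initial terms $B(i,j)$ that
converges to a finite filtration of $K_i(Y,Z)[1/N_1]$. The differentials go
from position $(i,j)$ to positions $(i-1,j')$ with $j' > j$ (\cite{Levine},
see also \cite{FS}; imperfect fields follow by continuity from the prime
field). Second, the filtration is multiplicative and induces the cup product
on the initial terms \cite{GRSO}. Third, the Adams operation $\psi = \psi^2$
is a ring endomorphism of $KGL[1/2]$ \cite{Riou}. It acts on the spectral
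sequence, and on $B(i,j)$ it is multiplication by $2^j$.

We claim that $N_1$ and an integer $w \ge 2\delta$ can be chosen,
independently of the pair, so that for $i \le \nu + 1$:
\begin{equation}\label{eqn:window}
B(i,j) \ \text{is a $\Q$-vector space unless} \ |2j - i| \le w.
\end{equation}
If $\nu < \infty$, this holds because $B(i,j) = 0$ unless
$0 \le j \le \delta + i$. If $\nu = \infty$, choose $N_1$ and $c$ so that
every prime $\ell \nmid N_1$ is invertible in $k$ and has
${\rm cd}_{\ell}(k) \le c$. By the coniveau spectral sequence,
$H^a_Z(Y, \Z/\ell(j))$ is built from the groups
$H^{a-2q}(k(y), \Z/\ell(j-q))$, where $y$ has codimension $q$ in $Y$. By the
norm residue theorem \cite{Voe2}, each of these is zero or equal to the
corresponding Galois cohomology group. So it vanishes unless
$0 \le a - 2q \le c + \delta - q$. Hence $H^a_Z(Y, \Z/\ell(j)) = 0$ unless
$0 \le a \le c + 2\delta$. This gives \eqref{eqn:window} with
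$w = c + 2\delta + 1$.

Enlarge $N_1$ so that it is divisible by $\delta!$ and by $2^a - 1$ for
$1 \le a \le 2w$. Suppose that $j \ne j'$ and $|i - i'| \le 1$. Then
$2^j - 2^{j'}$ acts invertibly on at least one of $B(i,j)$ and $B(i',j')$,
even if these groups belong to different pairs. Indeed, either one of them is
a $\Q$-vector space or $|j - j'| \le w$. When $\nu < \infty$, the
$\Q$-vector spaces in \eqref{eqn:window} are zero, so the same holds for
subquotients.

A differential is killed by such an integer. So, page by page, all
differentials that meet the degrees $i \le \nu$ vanish. For the same reason,
$\Hom$ and ${\rm Ext}^1$ over $\Z[1/N_1][\psi]$ vanish between $B(i,j)$ and
$B(i,j')$. Thus the filtration has a unique $\psi$-equivariant splitting, and
pull-backs respect it. We define $ch$ to be the resulting isomorphism.

A component $B(i,j) \otimes B(i',j') \to B(i+i',j'')$ of the product with
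$j'' \neq j + j'$ is killed by $2^{j+j'} - 2^{j''}$. Either one of the three
groups is a $\Q$-vector space or $|j + j' - j''| \le 2w$. So this component
vanishes, and $ch$ is multiplicative.

For a line bundle $L$ we have $(L-1)^{\delta+1} = 0$, so $\log L$ is defined.
It satisfies $\psi(\log L) = 2 \log L$ and has leading term $c_1(L)$. Hence
$ch(\log L) = c_1(L)$ and $ch(L) = \exp(c_1(L))$. Finally, the usual rational
Chern character is also a $\psi$-equivariant splitting of the slice
filtration \cite{Riou}. It agrees with ours by uniqueness.
\end{proof}

From now on, all Chern characters are taken in degrees $i \le \nu$.

\section{Algebraic Logarithms}
Let $T$ be a split torus of rank $r$ with character lattice $\Lambda$. Then
$R(T) = \Z[\Lambda]$ and $S(T) = {\rm Sym}(\Lambda)$. A character $\chi$
defines a representation $L_{\chi}$ with class $e^{\chi}$ and first Chern
class $\chi$. For a subtorus $H$, let $\Lambda_H \subset \Lambda$ be the
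character lattice of $T/H$, and put
\[
I(H) = (e^{\chi} - 1 : \chi \in \Lambda_H) \subset R(T), \qquad
J(H) = (\chi : \chi \in \Lambda_H) \subset S(T).
\]
For $n \ge 2$ we write
$\log_n(\chi) = \sum_{a=1}^{n-1} (-1)^{a-1} (e^{\chi} - 1)^a/a$. Modulo
$I(H)^n$, this is an additive function of $\chi \in \Lambda_H$.

\begin{defn}
Let $\sA$ be a finite set of subtori that contains the trivial one. A
{\sl logarithm of order $n$ along $\sA$} is an additive map
$\lambda : \Lambda \to R(T)_{\Q}$ such that
\begin{equation}\label{eqn:log}
\lambda(\chi) \equiv \log_n(\chi) \pmod{I(H)^n}
\qquad \text{for all } H \in \sA \text{ and } \chi \in \Lambda_H.
\end{equation}
We also write $\lambda$ for its extension to a ring homomorphism on $S(T)$.
\end{defn}

\begin{prop}\label{prop:log}
Logarithms of every order exist along every $\sA$. If a finite group $W$ acts
on $T$ and preserves $\sA$, they can be chosen $W$-equivariant.
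\end{prop}
\begin{proof}
Put $R = R(T)_{\Q}$ and consider the map of finitely generated $R$-modules
\[
\Theta : \Hom(\Lambda, R) \longrightarrow
\bigoplus_{H \in \sA} \Hom\left(\Lambda_H, R/I(H)^n R\right).
\]
We must show that $\log_n$ has zero image in the cokernel. This can be checked
after completing at each maximal ideal $\fm$ of $R$.

The completion $\wh{R}$ contains its residue field $\kappa$, so
$\wh{R}^{\times} = \kappa^{\times} \times (1 + \fm\wh{R})$. Define
$\lambda_{\fm}(\chi)$ to be the logarithm of the second component of
$e^{\chi}$. This is additive in $\chi$. If $I(H) \not\subset \fm$, the summand
indexed by $H$ has zero completion. If $I(H) \subset \fm$ and
$\chi \in \Lambda_H$, then $e^{\chi} \in 1 + \fm \wh{R}$. In this case
$\lambda_{\fm}(\chi) - \log_n(\chi)$ is divisible by $(e^{\chi} - 1)^n$. So
the completion of $\Theta$ sends $\lambda_{\fm}$ to $\log_n$, as required.

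The solutions form a $W$-stable affine space over $\Q$, and averaging gives
an equivariant one.
\end{proof}

\begin{exm}
Let $x, y$ be a basis of $\Lambda$. Let $\sA$ consist of the trivial subtorus
and the kernels of $x$, $y$ and $x - y$. Put $u = e^x - 1$ and $v = e^y - 1$.
Then
\[
\lambda(x) = u - \tfrac{1}{2} e^{-y} u^2, \qquad
\lambda(y) = v - \tfrac{1}{2} e^{-y} v^2
\]
is a logarithm of order two, since
$\lambda(x - y) = (e^{x-y} - 1) - \frac{1}{2} e^{y} (e^{x-y} - 1)^2$.
\end{exm}

\begin{lem}\label{lem:epsilon}
Let $\lambda$ be a logarithm of order $n$ along $\sA$, and let
$\ep_0 \in R(T)$ have non-zero rank. There is a multiple $\ep$ of $\ep_0$, of
rank $N \ne 0$, such that $\bR = R(T)[1/\ep]$ satisfies the following. \\
$(i)$ $N$ and $(n-1)!$ are units of $\bR$, the values of $\lambda$ lie in
$\bR$, and \eqref{eqn:log} holds in $\bR$. \\
$(ii)$ $\lambda(J(H)) \bR = I(H) \bR$ for all $H \in \sA$. \\
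$(iii)$ $\lambda : S(T) \to \bR$ is \'etale. \\
If a finite group $W$ acts on $T$, then $\ep$ can be chosen $W$-invariant.
\end{lem}
\begin{proof}
Inverting a suitable integer gives $(i)$, apart from the condition on $N$. By
\eqref{eqn:log}, the ideal generated by $\lambda(J(H))$ lies in $I(H)$ and
generates it modulo $I(H)^2$. By Nakayama's lemma, $(ii)$ holds after
inverting an element of $1 + I(H)$ for each $H$. The case $H = 1$ of
\eqref{eqn:log} shows that the Jacobian determinant of $\lambda$ has non-zero
rank, and inverting it gives $(iii)$. These properties persist under further
localization. So we can replace $\ep$ by the product of its $W$-translates,
and then multiply it by its own rank.
\end{proof}

\section{Descent And Gluing For Torus Actions}
Let $\Phi \subset \Lambda$ be a finite set. For $\Psi \subset \Phi$, let
$\ker \Psi \subset T$ be the scheme-theoretic common kernel, and let
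$H_{\Psi}$ be its maximal subtorus.

\begin{defn}
A smooth $T$-scheme $M$, or a pair $(M,Z)$, is {\sl of type $\Phi$} if two
conditions hold at each geometric point $x$ of $M$. First, the stabilizer of
$x$ is $\ker \Psi$ for some $\Psi \subset \Phi$. Second, the non-trivial
weights of the stabilizer on the tangent space at $x$ are restrictions of
elements of $\Phi$. We say {\sl of type $(\Phi,d)$} if also $\dim M \le d$.
\end{defn}

Type $\Phi$ passes to products and to smooth invariant subschemes. A
representation with weights in $\Phi$ is of type $\Phi$. So is $\P(V)$, if
$\Phi$ contains the differences of the weights of $V$. Hence every smooth
$T$-scheme is of some type.

Let $F \subset M$ be a smooth invariant closed subscheme with normal bundle
$\sN$. Let $\sM \to \P^1$ be the deformation to the normal cone, so that
$\sM$ is $M \times \A^1$ over $\A^1$ and is $\sN$ over $\infty$. If $M$ is of
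type $(\Phi,d)$, then $\sM$ is of type $(\Phi,d+1)$. Indeed, the stabilizer of
$v \in \sN_x$ is cut out in that of $x$ by the weights occurring in $v$. As a
representation of this stabilizer, the tangent space of $\sM$ at $v$ is the
tangent space of $M$ at $x$ plus a trivial line.

Let $\sA(\Phi)$ consist of the tori $H_{\Psi}$ and the trivial torus. Let
$N_0$ be the product over $\Psi \subset \Phi$ of the orders of the torsion
subgroups of $\Lambda/\Z\Psi$. We fix a basis of $\Lambda_H$ for every
subtorus $H$ of $T$.

In this section $\lambda$ is a logarithm along $\sA(\Phi)$, and
$\bR = R(T)[1/\ep]$ is as in Lemma~\ref{lem:epsilon}. We require that
\begin{equation}\label{eqn:units}
N_0 \quad \text{and} \quad 1 + e^{\chi} + \cdots + e^{(N_0 - 1)\chi}
\quad \text{divide } \ep
\end{equation}
for every $\chi$ in the basis of $\Lambda_H$ and every $H \in \sA(\Phi)$. This
is possible because these elements have non-zero rank. We put
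\[
\bK = K^T \otimes_{R(T)} \bR, \qquad \bC = C^T \otimes_{S(T), \lambda} \bR.
\]
The letter $A$ now denotes any of $\bK$, $\bC$ and $C^T[1/N]$. Each is a flat
base change of $K^T$ or $C^T$, so (A1) and (A2) hold for it.

Let $M$ be of type $\Phi$ and let $H \in \sA(\Phi)$. The {\sl stratum}
$M_H$ is the locus where the stabilizer has maximal subtorus $H$. It is open
in the fixed scheme $M^H$, hence smooth. We call $M$ {\sl $H$-constant} if
$M = M_H$. An equivariant map is {\sl isovariant} if it preserves the
dimensions of the stabilizers. Such a map sends each stratum to the stratum
with the same torus.

Given $m \ge 1$ and the basis $\chi_1, \ldots, \chi_a$ of $\Lambda_H$, put
\begin{equation}\label{eqn:E}
E_H = \prod_{j=1}^{a} \left(L_{\chi_j}^{\oplus m} - \{0\}\right) \ \subset \
V_H = \bigoplus_{j=1}^{a} L_{\chi_j}^{\oplus m}.
\end{equation}
Then $E_H$ is a $T/H$-torsor over $(\P^{m-1})^a$, of dimension at most $rm$.

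\begin{lem}[Descent]\label{lem:descent}
Let $(M,Z)$ be $H$-constant of type $\Phi$, with $\dim M < m$. \\
$(i)$ If $Q$ is a $T$-pair that maps to $M$, then
$A(Q) \to A(Q \times E_H)$ is injective. \\
$(ii)$ $A(M)$ is the equalizer of
$p_1^*, p_2^* : A(M \times E_H) \to A(M \times E_H \times E_H)$.
\end{lem}
\begin{proof}
We first show that $\eu(L_{\chi}^{\oplus m}) = 0$ in $A_0(M,M)$ for each
$\chi = \chi_j$. By the definition of $N_0$, the character $N_0\chi$ is
trivial on every stabilizer of $M$. Let $Y \subset M$ be an invariant integral
closed subscheme, and let $Y^0$ be a non-empty invariant affine open subset.
The weights of $k[Y^0]$ generate a subgroup of $\Lambda$ whose kernel acts
trivially on $Y^0$. This subgroup therefore contains $N_0\chi$. After
shrinking $Y^0$, a ratio of eigenfunctions trivializes $L_{N_0\chi}$ on $Y^0$.

By localization, $u = \eu(L_{N_0 \chi})$ sends classes supported on $Y$ to
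classes supported on $Y - Y^0$. In degree zero, a class supported on a union
of invariant closed sets is a sum of classes supported on each of them.
Induction on the dimension of the support now gives $u^m = 0$. By
\eqref{eqn:units}, $u$ is a unit multiple of $\eu(L_{\chi})$, which proves the
assertion.

Write $E_H = E_1 \times \cdots \times E_a$. For $Q$ over $M$, it follows from
(A1) and (A2) that there are exact sequences
\[
0 \to A_i(Q) \to A_i(Q \times E_j) \xrightarrow{\partial} A_{i-1}(Q) \to 0.
\]
This gives $(i)$.

For $(ii)$, write $E_H = E_1 \times E'$ and suppose that
$p_1^* x = p_2^* x$. Apply the boundary map for the first factor $E_1$ of
$M \times E_H \times E_H$. It kills $p_2^* x$. It sends $p_1^* x$ to the
pull-back of $\partial x \in A(M \times E')$ to $M \times E' \times E_H$. By
$(i)$ we get $\partial x = 0$, so $x$ comes from a class
$x' \in A(M \times E')$. The two pull-backs of $x'$ to
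$M \times E' \times E'$ agree, by the injectivity in the exact sequences. We
conclude by induction on the number of factors.
\end{proof}

The next lemma is a version with supports of the fiber product descriptions
in \cite[Section~4]{VV} and \cite[Proposition~6.1]{Kr}, and its proof follows
theirs. We state it in terms of pull-backs only.

Let $(M,Z)$ be of type $\Phi$, and let $s \ge 1$ be the largest dimension of a
stabilizer. Let $\iota : F \to M$ be the disjoint union of the strata $M_H$
with $\dim H = s$. It is closed, and we put $U = M - F$. With $\sN$ and $\sM$
as above, put
\[
\sN^0 = \sN - F, \qquad \sM^0 = \sM - (F \times \P^1).
\]
Let $\pi : \sN^0 \to F$ and $q : \sM^0 \to M$ be the projections. Then
$\sN^0$ is the fiber of $\sM^0$ over $\infty$, and its complement is
$U \times \A^1$. We identify $U$ with the fiber over $0$.

If $\dim H = s$, then $M_H = M^H$. So $H$ has no trivial weight on $\sN$ along
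this stratum. It follows that all stabilizers on $\sM^0$ have dimension less
than $s$.

\begin{lem}[Gluing]\label{lem:gluing}
The sequence $0 \to A(F) \to A(M) \to A(U) \to 0$ is exact, and the
restriction $A(M) \to A(F) \times A(U)$ is injective. An element $(a,b)$ is in
its image if and only if there is a class $c \in A(\sM^0)$ with
\begin{equation}\label{eqn:glue}
c|_U = b \qquad \text{and} \qquad c|_{\sN^0} = \pi^* a.
\end{equation}
\end{lem}
\begin{proof}
We claim that $\eu(\sN)$ is not a zero-divisor on $A(F)$. Work on a connected
component of a stratum $M_H \subset F$, and choose a splitting
$T = H \times T/H$. By (A3),
\[
K^T(F) = K^{T/H}(F) \otimes R(H), \qquad C^T(F) = C^{T/H}(F) \otimes S(H).
\]
The bundle $\sN$ is a sum of bundles $\sN_{\chi} \otimes L_{\chi}$. Here
$\sN_{\chi}$ is $T/H$-equivariant, and $\chi$ is a non-trivial character of
$H$ that is the restriction of some $\chi' \in \Phi$.

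In $K$-theory, the Euler class of such a summand is a polynomial in
$e^{-\chi}$ with constant term $1$. Order the character group of $H$ so that
$-\chi > 0$. Looking at lowest terms shows that this class is not a
zero-divisor.

In motivic cohomology, the Euler class is a monic polynomial in $\chi$. Write
$H = H_{\Psi}$. The group $(\Lambda/\Lambda_H)/\Z\chi$ is a quotient of
$\Lambda/(\Z\Psi + \Z\chi')$ by a finite subgroup, so its torsion is killed by
$N_0$. Thus $\chi$ is one of a set of polynomial generators of $S(H)[1/N_0]$,
and the class is not a zero-divisor once $N_0$ is inverted. The claim follows
by flat base change.

By (A2), $\iota^*\iota_*$ is now injective in all degrees. This gives the
exact sequence and the injectivity of the restriction. If $(a,b)$ comes from
$x \in A(M)$, then $c = q^*x$ satisfies \eqref{eqn:glue}.

Conversely, let $c$ be given, and lift $b$ to $x \in A(M)$. The class
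$c - q^* x$ vanishes on $U$, hence on $U \times \A^1$. So it is a push-forward
from $\sN^0$. The normal bundle of $\sN^0$ is a trivial line bundle, so this
class restricts to zero on $\sN^0$. Thus $\pi^*(a - \iota^* x) = 0$. Applying
(A2) to the zero section of $\sN$, we get $a - \iota^* x = \eu(\sN)\, y$ for
some $y \in A(F)$. Then $x + \iota_* y$ restricts to $(a,b)$.
\end{proof}

\begin{cor}\label{cor:strata}
Let $(M,Z)$ be of type $\Phi$. Then $A(M) \to \prod_H A(M_H)$ is injective.
For each $i$, the graded $S(T)$-module $C^T_i(M,Z)[1/N]$ is generated in
bounded degrees.
\end{cor}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:gluing} by induction on $s$.
The exact sequence there reduces the second assertion to the case of an
$H$-constant pair. By (A3), the module is then generated by
$C^{T/H}_i(M,Z)[1/N]$. By Lemma~\ref{lem:descent}$(i)$ and (A4), this group
embeds in an ordinary higher Chow group of a scheme, which lives in finitely
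many degrees.
\end{proof}

\section{The Chern Character For Torus Actions}
Fix a type $(\Phi,d)$ and put
\[
m = d + r + 1, \qquad \delta_0 = m + rm, \qquad \delta = \delta_0 + rm,
\qquad n = \delta + 1.
\]
Choose a logarithm $\lambda$ of order $n$ along $\sA(\Phi)$. Choose $\ep$ as
in Section~4, divisible also by the integer $N_1$ that
Proposition~\ref{prop:ordinary} gives for $\delta$.

A {\sl Chern character} on a class of pairs will mean a family of
$\bR$-linear isomorphisms $ch: \bK_i(M,Z) \to \bC_i(M,Z)$ that respect
products. We construct one on successively larger classes.

Call a $T$-pair $(Q,Z)$ {\sl elementary} if some $H \in \sA(\Phi)$ acts
trivially on $Q$ and $Q$ is a $T/H$-torsor over a smooth scheme $Y$. For
example, $M \times E_H$ is elementary whenever $H$ acts trivially on $M$
({\sl cf.} \cite[Lemma~2.1]{Kr} for the quasi-projectivity of the quotient).

\begin{lem}\label{lem:elementary}
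There is a unique Chern character on the elementary pairs of dimension at most
$\delta$ that is given by Proposition~\ref{prop:ordinary} on classes pulled
back from $Y$. It commutes with all morphisms of such pairs.
\end{lem}
\begin{proof}
By (A3) and (A4),
\[
\bK(Q) = K(Y) \otimes_{R(T/H)} \bR, \qquad
\bC(Q) = C(Y) \otimes_{S(T/H), \lambda} \bR.
\]
Since $\dim Y < n$, the ideals $I_{T/H}^n$ and $J_{T/H}^n$ act as zero on
$K(Y)$ and $C(Y)$ respectively. The rule $\chi \mapsto \log_n(\chi)$
identifies the rings
\[
B = S(T/H)[1/N_1]/J_{T/H}^n \ \cong \ R(T/H)[1/N_1]/I_{T/H}^n.
\]
Since $ch(L) = \exp(c_1(L))$, the ordinary Chern character of $Y$ is
$B$-linear.

By Lemma~\ref{lem:epsilon}$(ii)$, the ideals $I_{T/H}^n$ and
$\lambda(J_{T/H}^n)$ both generate $I(H)^n\bR$. So the ring
$\overline{\bR} = \bR/I(H)^n \bR$ is a $B$-algebra in two ways, through
$R(T/H)$ and through $\lambda$. The congruence \eqref{eqn:log} says exactly
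that the two structures agree. We therefore obtain an isomorphism
\[
ch \otimes {\rm id} : K(Y)[1/N_1] \otimes_B \overline{\bR}
\xrightarrow{\cong} C(Y)[1/N_1] \otimes_B \overline{\bR}.
\]
The classes from $Y$ generate $\bK(Q)$ over $\bR$. A morphism of elementary
pairs induces a morphism of their quotients, even when their tori differ. So
uniqueness, multiplicativity and naturality follow from
Proposition~\ref{prop:ordinary}.
\end{proof}

\begin{lem}\label{lem:constant}
There is a unique Chern character on the constant pairs $(M,Z)$ of type
$(\Phi, d+r)$ that commutes with all morphisms $Q \to M$ from elementary pairs
of dimension at most $\delta_0$. It commutes with all morphisms between such
constant pairs, including those with different tori.
\end{lem}
\begin{proof}
Let $M$ be $H$-constant. The pairs $M \times E_H$ and
$M \times E_H \times E_H$ are elementary of dimension at most $\delta$. By
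Lemmas~\ref{lem:elementary} and \ref{lem:descent}$(ii)$, their Chern
characters induce a multiplicative isomorphism $\bK(M) \to \bC(M)$. Uniqueness
follows by taking $Q = M \times E_H$.

Let $Q \to M$ be a morphism, where $Q$ is non-empty and elementary of
dimension at most $\delta_0$, with torus $H'$. Then $H' \subset H$. So
$Q \times E_H$ is elementary with torus $H'$ and has dimension at most
$\delta$. The map $ch$ commutes with the pull-backs along
\[
Q \longleftarrow Q \times E_H \longrightarrow M \times E_H \longrightarrow M.
\]
The first of these pull-backs is injective by Lemma~\ref{lem:descent}$(i)$.
Hence $ch$ commutes with $Q \to M$.

For a morphism $M' \to M$ with $M'$ an $H'$-constant pair, apply this to
$Q = M' \times E_{H'}$ and use the injectivity of $\bC(M') \to \bC(Q)$.
\end{proof}

\begin{prop}\label{prop:isovariant}
There is a unique Chern character on the pairs of type $(\Phi,d)$ that
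commutes with restriction to the strata. It commutes with all isovariant
morphisms.
\end{prop}
\begin{proof}
By Corollary~\ref{cor:strata}, we can regard $\bK(M)$ and $\bC(M)$ as
subgroups of the two sides of the isomorphism
\[
ch : \prod_H \bK(M_H) \xrightarrow{\cong} \prod_H \bC(M_H)
\]
given by Lemma~\ref{lem:constant}. It is enough to show that these subgroups
correspond. Multiplicativity and naturality for isovariant morphisms can then
be checked on the strata.

We prove this for all pairs of type $\Phi$ with $\dim M + s \le d + r$, by
induction on the largest dimension $s$ of a stabilizer. If $s = 0$, then $M$
is constant and there is nothing to prove. Let $s \ge 1$ and use the notation
of Lemma~\ref{lem:gluing}. The inductive hypothesis applies to $U$, $\sN^0$
and $\sM^0$, and $F$ is a disjoint union of constant pairs. So $ch$ is defined
and bijective on all four.

The inclusions $U \to \sM^0$ and $\sN^0 \to \sM^0$ are isovariant, so $ch$
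commutes with them. It also commutes with $\pi^*$. Indeed, this can be checked
on the strata of $\sN^0$, where it is the last assertion of
Lemma~\ref{lem:constant}. Hence $(a,b,c)$ satisfies \eqref{eqn:glue} in $\bK$
if and only if $(ch(a), ch(b), ch(c))$ satisfies it in $\bC$. By
Lemma~\ref{lem:gluing}, the subgroups $\bK(M)$ and $\bC(M)$ correspond.
\end{proof}

\begin{thm}\label{thm:torus}
For every type $(\Phi,d)$, one can choose $\lambda$ and $\ep$ so that there is
a Chern character on the pairs of type $(\Phi,d)$ that commutes with all
morphisms. On elementary pairs it is the one in Lemma~\ref{lem:elementary}.
If a finite group $W$ acts on $T$ and preserves $\Phi$, we can arrange that
$\lambda$ is equivariant, $\ep$ is invariant, and $ch$ commutes with twisting
the $T$-action by elements of $W$.
\end{thm}
\begin{proof}
Let $\Phi'$ be a finite $W$-stable set that contains $\Phi$ and the bases of
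$\Lambda_H$ for $H \in \sA(\Phi)$. Put $d' = d + r(d+1)$. We apply
Proposition~\ref{prop:isovariant} to the type $(\Phi',d')$, with $\lambda$
equivariant and $\ep$ invariant. The characterizations in
Lemmas~\ref{lem:elementary} and \ref{lem:constant} and in
Proposition~\ref{prop:isovariant} do not involve the chosen bases. So $ch$
commutes with twisting by $W$.

Let $f : M' \to M$ be a morphism of pairs of type $(\Phi,d)$. For
$H \in \sA(\Phi)$, form $E_H \subset V_H$ as in \eqref{eqn:E} with $d+1$ in
place of $m$, and put $Q = M'_H \times E_H$. Consider the maps
\[
M' \longleftarrow Q \xrightarrow{\ f \times {\rm incl}\ } M \times V_H
\xrightarrow{\ p\ } M.
\]
All these pairs are of type $(\Phi',d')$. Every point of $Q$ has stabilizer
$H$, and so does its image in $M \times V_H$. Hence both maps out of $Q$ are
isovariant. By homotopy invariance, $p^*$ is inverse to the pull-back along
the zero section, which is isovariant. Thus $ch$ commutes with all three
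pull-backs.

It follows that $ch(f^*x)$ and $f^*ch(x)$ agree on $Q$ for every $H$. They are
equal by Corollary~\ref{cor:strata} and Lemma~\ref{lem:descent}$(i)$.
\end{proof}

\section{Arbitrary Groups And Todd Classes}
Embed $G$ in $\Gamma = GL_r$. Let $T$ be the diagonal torus and $W$ the group
of permutation matrices. For a $G$-scheme $M$ put
$M^{\natural} = \Gamma \times^G M$. This is smooth if $M$ is. Fix a type
$(\Phi,d)$, with $\Phi$ stable under $W$, such that $\Gamma/G$ is of this
type. Call a $G$-pair $(M,Z)$ {\sl admissible} if the $T$-scheme
$M^{\natural}$ is of type $(\Phi,d)$.

\begin{prop}\label{prop:general}
There exist $\ep \in R(G)$ of non-zero rank, an \'etale homomorphism
$\lambda : S(G) \to R(G)[1/\ep]$, and $R(G)[1/\ep]$-linear isomorphisms
\[
ch : K^G_i(M,Z)[1/\ep] \xrightarrow{\cong}
C^G_i(M,Z) \otimes_{S(G),\lambda} R(G)[1/\ep]
\]
for admissible pairs that commute with products and with all pull-backs.
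\end{prop}
\begin{proof}
Take $\lambda$ and $\ep$ from Theorem~\ref{thm:torus}, with $r!$ dividing
$\ep$. Then $\ep \in R(T)^W = R(\Gamma)$, and $\lambda$ restricts to
\begin{equation}\label{eqn:GL}
S(\Gamma) = S(T)^W \longrightarrow \bR^W = R(\Gamma)[1/\ep].
\end{equation}
The map $\lambda$ identifies the completions of $S(T)_{\Q}$ and $R(T)_{\Q}$ at
their augmentation ideals. Taking invariants, we see that \eqref{eqn:GL} is
\'etale at the prime $I_{\Gamma}$. After replacing $\ep$ by a suitable
multiple, it is \'etale.

By the Morita isomorphisms and the projective bundle formula, applied to the
flag bundle $M^{\natural} \times \Gamma/B$ for a Borel subgroup
$B \supset T$, we have
\begin{equation}\label{eqn:flag}
K^T(M^{\natural}) = K^G(M) \otimes_{R(\Gamma)} R(T), \qquad
C^T(M^{\natural}) = C^G(M) \otimes_{S(\Gamma)} S(T).
\end{equation}
An element of $W$ identifies the $T$-scheme $M^{\natural}$ with its twist. The
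resulting action of $W$ on \eqref{eqn:flag} is through the second factors. So
Theorem~\ref{thm:torus} gives a $W$-equivariant isomorphism
$K^G(M) \otimes_{R(\Gamma)} \bR \cong C^G(M) \otimes_{S(\Gamma)} \bR$. Since
$|W|$ is invertible, taking invariants gives natural multiplicative
isomorphisms
\begin{equation}\label{eqn:inv}
K^G(M)[1/\ep] \ \cong \ C^G(M) \otimes_{S(\Gamma)} R(\Gamma)[1/\ep].
\end{equation}

For $M = {\rm Spec}(k)$ and $i = 0$, this is a ring isomorphism
\[
R(G)[1/\ep] \cong S(G) \otimes_{S(\Gamma)} R(\Gamma)[1/\ep].
\]
We use it to define $\lambda : S(G) \to R(G)[1/\ep]$. This map is a base change
of \eqref{eqn:GL}, so it is \'etale. The right side of \eqref{eqn:inv} becomes
$C^G(M) \otimes_{S(G)} R(G)[1/\ep]$. Linearity over $R(G)[1/\ep]$ follows from
multiplicativity and from naturality for $M \to {\rm Spec}(k)$.
\end{proof}

From now on, $\bK$ and $\bC$ denote the two sides in
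Proposition~\ref{prop:general}.

\begin{lem}\label{lem:Thom}
Let $\iota : F \to M$ be a closed embedding of smooth $G$-schemes, with normal
bundle $\sN$, whose deformation space $\sM$ is admissible. There is a unit
$u(\sN) \in \bC_0(F,F)$ such that for all invariant closed $Z \subset F$ and
all $x \in \bK(F,Z)$,
\[
ch(\iota_* x) = \iota_*\left(u(\sN) \cdot ch(x)\right) \quad
\text{in } \bC(M,Z).
\]
The class $u(\sN)$ depends only on $\sN$. It commutes with pull-back of
bundles whose total spaces are admissible.
\end{lem}
\begin{proof}
The groups $\bK_0(\sN,F)$ and $\bC_0(\sN,F)$ are free of rank one over
$\bK_0(F,F)$ and $\bC_0(F,F)$, generated by the Thom classes. So $ch$ sends the
first Thom class to a unit $u(\sN)$ times the second. This unit is natural in
$\sN$. By (A2) and multiplicativity, the formula holds for the zero section of
$\sN$.

Let $\sM'$ be the part of $\sM$ over $\P^1 - \{1\} \cong \A^1$. The morphisms
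of pairs
\[
(M,Z) \longrightarrow (\sM', Z \times \A^1) \longleftarrow (\sN,Z)
\]
induce isomorphisms in both theories, by homotopy invariance. These commute
with $ch$, and by (A2) they commute with the push-forwards from $F$. The
formula for $\iota$ follows.
\end{proof}

We define the Todd class of a projective space by duality. The same device is
used for exceptional isomorphisms ({\sl cf.} \cite[Proposition~4.15]{GP}).

\begin{lem}\label{lem:Todd}
Suppose that $P = \P(V)$ is admissible. There is a unit $t \in \bC_0(P,P)$
with the following property. Let $(M,Z)$ and $(P \times M, Z')$ be admissible,
with $Z' \subset P \times Z$. Then the projection $p : P \times M \to M$
satisfies
\[
ch(p_* x) = p_*\left(t \cdot ch(x)\right) \quad \text{in } \bC(M,Z)
\]
for all $x \in \bK(P \times M, Z')$.
\end{lem}
\begin{proof}
Let $g : P \to {\rm Spec}(k)$ be the structure map. In both theories, the ring
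of $P$ in degree zero is finite and free over $R(G)[1/\ep]$, and the pairing
$(a,b) \mapsto g_*(ab)$ is perfect. For $\bK$, use the bases $\{\sO(j)\}$ and
$\{\sO(-j)\}$ with $0 \le j \le \dim P$. For $\bC$, use the powers of
$c_1(\sO(1))$ in opposite orders. In each case the matrix of the pairing is
unitriangular.

Hence there is a unique $t$ with $g_*(a) = g_*(t \cdot ch(a))$ for all $a$.
Multiplication by $t$ converts one perfect pairing into another, so $t$ is a
unit.

To prove the formula, we may enlarge $Z'$ to $P \times Z$. By the projective
bundle formula, we may assume that $x$ is the external product of
$a \in \bK_0(P,P)$ and $y \in \bK(M,Z)$. Both sides are then
$g_*(a) \cdot ch(y)$.
\end{proof}

\section{Proofs Of The Main Results And Consequences}
\noindent
{\bf Proof of Theorem~\ref{thm:main}:}
Put $P = \P(V)$. Choose $(\Phi,d)$, with $\Phi$ stable under $W$, so that
$\Gamma/G$ and $(P \times P \times P)^{\natural}$ are of type $(\Phi,d-1)$.
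Then the smooth invariant subschemes of $P$, $P \times P$ and
$P \times P \times P$ are admissible. So are the deformation spaces of closed
embeddings between them. Take $\ep$ and $\lambda$ from
Proposition~\ref{prop:general}.

We now follow the pattern of \cite{BFM}. An invariant locally closed
$X \subset P$ is closed in the open subset $U_X = P - (\overline{X} - X)$. The
two sides of \eqref{eqn:main} are $\bK_i(U_X,X)$ and $\bC_i(U_X,X)$. We define
\[
\tau_X(x) = t \cdot ch(x).
\]
This is an isomorphism, and it commutes with restriction to invariant open
subschemes.

Let $f : X \to X'$ be proper and equivariant. Its graph $Z_f \cong X$ is
closed in $U_X \times P$. Since $f$ is proper, $Z_f$ is also closed in
$P \times U_{X'}$. The groups of these two ambient schemes with support in
$Z_f$ are identified by restriction to $U_X \times U_{X'}$, compatibly with
$ch$. On them, put $\sigma = (t \times t) \cdot ch$. Apply
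Lemma~\ref{lem:Todd} and the projection formula to $U_X \times P \to U_X$.
This gives $\sigma = \tau_X$. Applying them to $P \times U_{X'} \to U_{X'}$
gives $f_* \sigma = \tau_{X'} f_*$. This proves $(i)$.

Let $X$ be smooth, and let $ch_X$ be the Chern character of the pair $(X,X)$.
Let $\sN$ be the normal bundle of $X$ in $U_X$. Lemma~\ref{lem:Thom} gives
$(ii)$, with $Td_X = t|_X \cdot u(\sN)$.

In case $(iii)$, $X^{\natural}$ is a $T$-torsor over a $\Gamma/T$-bundle
$Y' \to Y$. So it is elementary with trivial torus. By
Lemma~\ref{lem:elementary}, its Chern character is the map
$K(Y')[1/N] \to C(Y')[1/N]$ of Proposition~\ref{prop:ordinary}. The
$W$-invariants of these groups are the groups of $Y$. So $(iii)$ follows from
the naturality in Proposition~\ref{prop:ordinary}.
$\hfill \square$

\medskip
\noindent
{\bf Proof of Corollary~\ref{cor:complete}:}
The \'etale map \eqref{eqn:GL} sends $J_{\Gamma}$ into the ideal generated by
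$I_{\Gamma}$. It induces the identity of $\Z[1/N]$ on the quotients by these
ideals. So it induces isomorphisms
$S(\Gamma)[1/N]/J_{\Gamma}^a \cong R(\Gamma)[1/N]/I_{\Gamma}^a$ for all $a$.
Put $C = CH^G_*(X,i)[1/N]$. By the construction of $\lambda$, the map $\tau_X$
gives compatible isomorphisms
\begin{equation}\label{eqn:mod}
G^G_i(X)[1/N] \big/ I_{\Gamma}^a \, G^G_i(X)[1/N] \ \cong \
C/J_{\Gamma}^a C.
\end{equation}

By \eqref{eqn:flag} and Corollary~\ref{cor:strata}, the graded group
$C/J_{\Gamma}C$ lives in finitely many degrees. So $C$ is generated in bounded
degrees over the polynomial ring $S(\Gamma)$. Its $J_{\Gamma}$-adic completion
is therefore the product of its graded pieces.

The same argument applies to ${\rm Spec}(k)$. It identifies
$R(G)[1/N]/I_{\Gamma}R(G)[1/N]$ with a graded ring that lives in finitely many
degrees and is $\Z[1/N]$ in degree zero. The image of $I_G$ in this ring is
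thus nilpotent. Hence the $I_{\Gamma}$-adic and $I_G$-adic topologies agree,
and we can pass to the limit in \eqref{eqn:mod}.
$\hfill \square$

\medskip
\noindent
{\bf Proof of Theorem~\ref{thm:primes}:}
For $\Psi \subset \Phi$ put $D = \ker \Psi$. Then $T/D$ is a split torus with
character lattice $\Z\Psi$. The scheme $\P(V)^D$ is the disjoint union of the
projectivized $D$-eigenspaces of $V$. Twisting each eigenspace by a character
of $T$, we embed this union in $\P(V')$ for a representation $V'$ of $T/D$.
Apply Theorem~\ref{thm:main} to $(T/D,V')$ to get $\ep_D$ and $\lambda_D$. Let
$N$ be the product of the ranks of these finitely many elements $\ep_D$.

Given $\fp$, take $\Psi = \{\chi \in \Phi : e^{\chi} - 1 \in \fp\}$. We recall
the localization argument of Thomason \cite{Th2}. A point of $X - X^D$ has two
non-zero weight coordinates whose weights differ on $D$. Their ratio
trivializes $L_{\chi}$ on an invariant neighborhood, for some
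$\chi \in \Phi - \Psi$. The $G$-theory of any invariant subscheme of this
neighborhood is killed by $e^{\chi} - 1 \notin \fp$. The localization sequence
and the decomposition into $D$-eigensheaves now give
\[
G^T_i(X)_{\fp} \ \cong \ G^T_i(X^D)_{\fp} \ \cong \
G^{T/D}_i(X^D) \otimes_{R(T/D)} R(T)_{\fp}.
\]
Since $I_{T/D} \subset \fp$, the element $\ep_D$ is congruent to its rank
modulo $\fp$. So it is a unit in $R(T)_{\fp}$. The theorem follows by base
change from Theorem~\ref{thm:main} for $X^D$. All the maps used commute with
proper push-forward.
$\hfill \square$

\medskip
As an application, we compare convolution algebras. Let $M \subset \P(V)$ be a
smooth invariant subscheme. Let $M \to Y$ be a proper equivariant map, and put
$Z = M \times_Y M$. Both $G^G_0(Z)$ and $CH^G_*(Z,0)$ are algebras under
$x * y = p_{13*}(p_{12}^*x \cdot p_{23}^*y)$.

\begin{cor}\label{cor:convolution}
With $\ep$ and $\lambda$ as in the proof of Theorem~\ref{thm:main}, there is
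an isomorphism of convolution algebras
\[
G^G_0(Z)[1/\ep] \ \cong \ CH^G_*(Z,0) \otimes_{S(G),\lambda} R(G)[1/\ep].
\]
\end{cor}
\begin{proof}
Factor $p_{13}$ as
\[
M \times M \times M \to M \times U_M \times M \subset M \times P \times M \to
M \times M.
\]
For a class $z$ whose support is proper over $M \times M$,
Lemmas~\ref{lem:Thom} and \ref{lem:Todd} give
$ch(p_{13*}z) = p_{13*}(p_2^* Td_M \cdot ch(z))$. As in
\cite[Section~5.11]{CG}, put $\rho(x) = p_2^* Td_M \cdot ch(x)$ on the pair
$(M \times M, Z)$. This map is bijective, and
\[
\rho(x) * \rho(y) = p_{13*}\left(p_2^*Td_M \cdot p_3^*Td_M \cdot
ch(p_{12}^*x \cdot p_{23}^*y)\right) = \rho(x*y). \qedhere
\]
\end{proof}

For the Springer resolution, with the scaling action included, these
convolution algebras are the geometric models of the affine Hecke algebra and
of its graded version. Lusztig \cite{Lus} compared those algebras after
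completion.

We end by showing that the congruences \eqref{eqn:log} are forced, and that
they restrict $\lambda$ and $\ep$. For a primitive character $\chi$ of $T$,
put $Q_{\chi,n} = L_{\chi}^{\oplus n} - \{0\}$. This is smooth of dimension
$n$, with connected stabilizers and with quotient $\P^{n-1}$. Let
$\ep \in R(T)$ have non-zero rank, and let $\lambda : S(T) \to R(T)[1/\ep]$ be
any ring homomorphism. We say that $\lambda$ {\sl serves} $Q_{\chi,n}$ if
there is an isomorphism of $R(T)$-algebras as in \eqref{eqn:main}, for
$X = Q_{\chi,n}$ and $i = 0$, that is rationally the usual Chern character on
the classes from $\P^{n-1}$. The Chern character of Theorem~\ref{thm:torus}
has this property on the $Q_{\chi,n}$ of the given type.

\begin{prop}\label{prop:sharp}
$(i)$ No $\lambda$ serves $Q_{\chi,n}$ for all $n$. \\
$(ii)$ Let $T = \G_m^2$ with basis $x,y$ of $\Lambda$, and let $p$ be a prime.
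If $\lambda$ serves the threefolds $Q_{ax+y,3}$ for $0 \le a < p$, then $p$
divides the rank of $\ep$.
\end{prop}
\begin{proof}
We have $K^T_0(Q_{\chi,n}) = R(T)/(e^{\chi}-1)^n$, and $L_{\chi}$ descends to
$\P^{n-1}$. If $\lambda$ serves $Q_{\chi,n}$, then
$e^{\chi} = \exp(\lambda(\chi))$ in the rationalized ring, where
$\lambda(\chi)$ is nilpotent. Embed $R(T)[1/\ep]$ in $\wh{S(T)_{\Q}}$ by
$e^{\chi} \mapsto \exp(\chi)$. The condition becomes
\[
\lambda(\chi) \equiv \chi \pmod{\chi^n}.
\]
This cannot hold for all $n$, since the logarithm is not a rational function.
This proves $(i)$.

For $(ii)$, take the homogeneous parts of $\lambda(x) - x$ and
$\lambda(y) - y$ of some degree at most $p$, and set $x = 1$. We get
polynomials $f$ and $g$ in $y$ of degree at most $p$. For $0 \le a < p$, the
polynomial $af + g$ vanishes to order at least three at $y = -a$. The
Wronskian
\[
fg' - f'g = f \cdot (af+g)' - f' \cdot (af+g)
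\]
thus has $p$ double zeros. Its degree is less than $2p$, so it is zero.

Hence $(f,g) = (\alpha h, \beta h)$ for a polynomial $h$ of degree at most $p$
and constants $(\alpha,\beta) \ne (0,0)$. Since $a\alpha + \beta \neq 0$ for
at least $p-1$ values of $a$, the polynomial $h$ has at least $3(p-1) > p$
zeros counted with multiplicity. So $h = 0$. It follows that $\lambda(x)$
agrees with $x = \log(e^x)$ through degree $p$. Its coefficient of
$(e^x - 1)^p$ is therefore $\pm 1/p$. But every element of $R(T)[1/\ep]$ is a
power series in $e^x - 1$ and $e^y - 1$ with coefficients in $\Z[1/N]$, where
$N$ is the rank of $\ep$. So $p$ divides $N$.
\end{proof}

\end{document}
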